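\documentclass[epj]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{Meson and tetra-quark mixing in a complete basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Mixing of $q\bar q$ and $q\bar q q\bar q$ states in the Coulomb gauge
Hamiltonian model is treated analytically for every meson $J^{PC}$, with all
tetra-quark states and their interactions retained. The complete mass shift below
the tetra-quark spectrum is shown to converge and to be at most twice the
potential energy of the meson. Large mesons saturate this bound, so mixing exactly
reverses the sign of the string tension and the truncated Hamiltonian has no
ground state. Stability is restored if and only if the weight of the pair
annihilation term is at least doubled. Vector mesons do not decouple from
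tetra-quarks. Their flavor mixing is instead restricted by an exact sum rule,
valid except for $J^{PC}=0^{++},2^{++},\dots$, and by a discrete symmetry that
only one hidden-color interaction violates. Pseudo-scalars obey a second sum rule.}
\PACS{{12.39.Mk}{}\and{12.39.Ki}{}\and{12.40.Yx}{}}
\maketitle

\section{Introduction}

Any interaction that binds a quark to an anti-quark can also create a second
pair, so mesons mix with tetra-quark states. Infinitely many such states carry
the quantum numbers of a given meson, while practical calculations keep only a
few. This paper determines what happens, in a relativistic confining model, when
all of them are kept.

The mixing has been studied with effective Lagrangians \cite{Giacosa}, instantons
\cite{tHooft}, coupled meson channels \cite{Eichten,Bai} and, more recently,
coupled two- and four-quark Bethe-Salpeter equations \cite{Santowsky}. Complete
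sums over intermediate states are known mainly for the $^3P_0$ model, where the
pair creation vertex is phenomenological and the intermediate mesons do not
interact. There, Geiger and Isgur found that the sum renormalizes the string
tension \cite{GI1}. They also found that flavor mixing cancels, except for
$0^{++}$, when the energy denominators are constant (closure) and the original
quarks are spectators \cite{GI2}. Cancellations between loops had been
emphasized by Lipkin \cite{Lipkin} (see also \cite{LZ}), and further theorems
cover degenerate multiplets \cite{BS,CT}. Convergence of the full sum is a
recognized difficulty \cite{Swanson}, usually handled by smearing the vertex
\cite{GI2} or by a subtraction \cite{Ni}.

Our starting point is the work of Wang, Cotanch and General \cite{WCG}, who
derived the mixing from the confining interaction of the Coulomb gauge (CG)
model \cite{LC,General}. With at most four Gaussian tetra-quark states per
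channel they obtained sizable mixing for $0^{++}$ and $0^{-+}$ and essentially
none for $1^{--}$. They proposed the latter as the reason for ideal
$\omega/\phi$ mixing.

We use the same Hamiltonian and the same two Fock sectors but lift the
restriction on the basis. Three results follow. First, the complete mass shift
obeys a universal bound, with no added form factor or subtraction. Second, the
bound is sharp, and this fixes the string tension after mixing,
\begin{equation}\label{main}
\sigma_{\rm eff}=\left(1-\frac2\lambda\right)\sigma .
\end{equation}
Here $\lambda$ is a weight attached to the annihilation term, and the model has
$\lambda=1$. The diagonalization of Ref.~\cite{WCG} therefore has no limit as
the basis is completed, and $\lambda=2$ is the smallest weight that stabilizes
it. Third, flavor mixing satisfies exact sum rules that need no spectator
approximation, together with a selection rule for $C=-1$ that needs no closure
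approximation either. We are not aware of an earlier derivation of these results.
They concern the truncated model, and no numerical spectrum is computed.

Section 2 puts the Hamiltonian in a convenient form and Section 3 gives the total
mixing strength. The mass shift is bounded in Section 4 and Eq.~(\ref{main}) is
derived in Section 5. Flavor mixing is the subject of Section 6, and Section 7
concludes.

\section{Coulomb gauge model Hamiltonian}

Between states without gluons the CG Hamiltonian is, with
$[dq]=d\bs q/(2\pi)^3$ and $\bs q_\pm=\bs q\pm\bs k/2$,
\begin{align}
H={}&\int[dq]\,\Psi^\dagger(\bs q)(\bs\alpha\cdot\bs q+\beta m)\Psi(\bs q)\nonumber\\
&+\frac12\int[dk]\,U(k)\,\rho^a(-\bs k)\rho^a(\bs k),\\
\rho^a(\bs k)={}&\int[dq]\,\Psi^\dagger(\bs q_+)T^a\Psi(\bs q_-),\\
U(k)={}&\frac{8\pi\sigma}{(k^2+\mu^2)^2}+\frac{4\pi\alpha_s}{k^2+\mu^2}.
\end{align}
The flavors $u,d,s$ are summed and $m_u=m_d$. At $\mu=0$, $-U$ is the Fourier
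transform of the potential $\sigma r-\alpha_s/r$. Quark momenta are limited to
$q\le\Lambda$, where $\Lambda$ is arbitrary but fixed.

The BCS vacuum $|\Omega\rangle$ is specified by a gap angle $\phi(q)$ for each
flavor. The projectors on the dressed spinors are
\begin{equation}
\PP_\pm=\tfrac12(1\pm h),\qquad
h(\bs q)=\beta\sin\phi+\bs\alpha\cdot\hat{\bs q}\cos\phi ,
\end{equation}
and we set $\PP_\pm=h=0$ for $q>\Lambda$. The field $\PP_+\Psi$ destroys a quark
and $\PP_-\Psi$ creates an anti-quark. In terms of the unit vector
$\xi=(\sin\phi,\hat{\bs q}\cos\phi)$, one has $\tr hh'=4\,\xi\cdot\xi'$.
We assume that $\xi$ is continuously differentiable for $q\le\Lambda$ and that
$0<\phi<\pi/2$ for $q>0$. This holds whenever the running mass $q\tan\phi$ is
smooth and positive. The gap angle is held fixed when $\mu$ is varied.

Write $\rho^a=\rho_0^a+\rho_+^a+\rho_-^a$, where the three terms scatter a
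particle, create a pair and annihilate a pair. Thus
$\rho_-^a(\bs k)=\rho_+^a(-\bs k)^\dagger$. On normal ordering $H$, the gap
equation removes the one-body pair term and leaves the self-energy \cite{LC}
\begin{equation}
m\sin\phi+q\cos\phi+\frac23\int[dq']\,U(|\bs q-\bs q'|)\,\xi\cdot\xi' ,
\end{equation}
with $q'\le\Lambda$. We undo the normal ordering of the $\rho_0\rho_0$ term only.
Since $\PP_\pm\PP'_\pm\PP_\pm=\frac12(1+\xi\cdot\xi')\PP_\pm$, this subtracts
$\frac13\int[dq']\,U(1+\xi\cdot\xi')$ from each self-energy, which becomes
\begin{equation}
\epsilon(q)=m\sin\phi+q\cos\phi-\frac13\int[dq']\,U\,(1-\xi\cdot\xi').
\end{equation}
This function is bounded even at $\mu=0$, because
$1-\xi\cdot\xi'=\frac12|\xi-\xi'|^2$.

The terms $\rho_+\rho_+$ and $\rho_-\rho_-$ have no matrix elements within the
meson and tetra-quark sectors. On these sectors the Hamiltonian is therefore the
$\lambda=1$ member of the family
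\begin{align}
H_\lambda&=H_K+H_V+\lambda H_A+W+W^\dagger,\label{H}\\
H_V&=\frac12\int[dk]\,U\,\rho_0^a(\bs k)^\dagger\rho_0^a(\bs k),\label{HV}\\
H_A&=\int[dk]\,U\,\rho_-^a(\bs k)^\dagger\rho_-^a(\bs k),\label{HA}\\
W&=\int[dk]\,U\,\rho_-^a(\bs k)^\dagger\rho_0^a(\bs k).\label{W}
\end{align}
Here $H_K=\sum_i\epsilon(q_i)$ is bounded, $H_V\ge0$ is the potential energy,
$H_A\ge0$ is the annihilation term of Refs.~\cite{WCG,General}, and $W$ produces
the mixing.

We consider color singlets at rest and remove the total momentum delta function
from all inner products. Squared norms such as $\|\rho_0(\bs k)\psi\|^2$ include
the sum over $a$. For $\mu>0$, $H_\lambda$ is a bounded operator. For $\mu=0$ we
evaluate it on \emph{regular} wave functions, meaning those that are Lipschitz
continuous and vanish near the cutoff. Positive constants whose values do not
matter are denoted by $c$.

One estimate on $H_V$ will be needed. On wave functions carrying a Dirac index
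for each particle,
\begin{equation}
\rho_0^a(\bs k)=\PP\sum_i t_i^a\,e^{i\bs k\cdot\bs x_i},
\end{equation}
where $\PP$ is the product of the spinor projectors and $t_i^a$ is the color
generator of particle $i$. A singlet obeys $\sum_it_i^a\psi=0$, so
$e^{i\bs k\cdot\bs x_1}$ may be subtracted from every exponential. Hence
\begin{equation}
\|\rho_0(\bs k)\psi\|^2\le c\sum_i
\langle\psi|1-\cos\bs k\cdot(\bs x_i-\bs x_1)|\psi\rangle .
\end{equation}
Only $k\le2\Lambda$ contributes to $H_V$, and
\begin{equation}\label{lin}
\int[dk]\,\frac{8\pi\sigma}{k^4}(1-\cos\bs k\cdot\bs r)=\sigma r .
\end{equation}
It follows that, on singlets,
\begin{equation}\label{dist}
0\le H_V\le c\,(1+R),\qquad R=\sum_i|\bs x_i-\bs x_1| .
\end{equation}
Each sector separately is thus bounded from below, as has also been noted for a
heavy quark effective Hamiltonian \cite{Narebski}.

\section{Meson and tetra-quark mixing}

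A pair of flavor $f$ and total momentum $\bs k$ is created by
\begin{equation}
A_f^{a\dagger}[\bs k,X]=\sqrt2\int[dq]\,
\Psi_f^\dagger(\bs q_+)T^aX(\bs q)\Psi_f(\bs q_-),
\end{equation}
where $X=\PP_+(\bs q_+)X\PP_-(\bs q_-)$ is a Dirac matrix. The singlet is included
through $T^0=1/\sqrt6$, but repeated color indices run from 1 to 8. The inner
product of two such pairs is $\delta^{ab}(X,X')$, with
$(X,X')=\int[dq]\,\tr X^\dagger X'$. A general meson is
$|M\rangle=A_f^{0\dagger}[\bs0,\Phi]|\Omega\rangle$, and we take $\Phi$ regular
with $(\Phi,\Phi)=1$.

Commuting $\rho_0^a$ through the meson operator gives
\begin{align}
\rho_0^a(\bs k)|M\rangle&=\tfrac1{\sqrt6}A_f^{a\dagger}[\bs k,D_{\bs k}]|\Omega\rangle,\\
D_{\bs k}&=\PP_+(\bs q_+)\left[\Phi(\bs q_-)-\Phi(\bs q_+)\right]\PP_-(\bs q_-),\label{D}
\end{align}
while the pair creation density is
\begin{align}
\rho_+^a(\bs k)&=\tfrac1{\sqrt2}\sum_gA_g^{a\dagger}[\bs k,F_{\bs k}],\\
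F_{\bs k}&=\PP_+(\bs q_+)\PP_-(\bs q_-).
\end{align}
Every mixing matrix element is then an overlap with the single state
\begin{equation}\label{door}
W|M\rangle=\sum_g\int\frac{[dk]\,U}{\sqrt{12}}\,
A_g^{a\dagger}[-\bs k,F_{-\bs k}]A_f^{a\dagger}[\bs k,D_{\bs k}]|\Omega\rangle .
\end{equation}
Three inner products occur. They are $d(\bs k)=(D_{\bs k},D_{\bs k})$ and
\begin{align}
\Pi(k)&=(F_{\bs k},F_{\bs k})=\int[dq]\,[1-\xi(\bs q_+)\cdot\xi(\bs q_-)],\label{Pi}\\
a(\bs k)&=(F_{\bs k},D_{\bs k})\nonumber\\
&=\frac12\int[dq]\,\tr\{[h(\bs q+\bs k)+h(\bs q-\bs k)]\Phi(\bs q)\},\label{a}
\end{align}
with $q_\pm\le\Lambda$ in Eq.~(\ref{Pi}). In Eq.~(\ref{a}) we used $\tr\Phi=0$.
Also $\|\rho_0(\bs k)M\|^2=\frac43d(\bs k)$, so the potential energy of the meson is
\begin{equation}\label{VM}
V_M\equiv\langle M|H_V|M\rangle=\frac23\int[dk]\,U\,d(\bs k).
\end{equation}

Let $|Q_i\rangle$ be a complete orthonormal set of $f\bar fg\bar g$ states with
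$g\ne f$. For $\mu>0$, Eq.~(\ref{door}) gives the total strength
\begin{equation}\label{S}
\sum_i|\langle Q_i|W|M\rangle|^2=\frac23\int[dk]\,U^2\,\Pi_g(k)\,d(\bs k).
\end{equation}
Both $\Pi_g$ and $d$ are bounded by $ck^2$. As $k\to0$, $\Pi_g/k^2\to\chi_g$ and
the angular average of $d/k^2$ tends to $r_M^2/3$, where
\begin{align}
\chi_g&=\frac16\int_{q\le\Lambda}[dq]\left(\phi_g'^2+\frac{2\cos^2\phi_g}{q^2}\right),\\
r_M^2&=\sum_j(\PP_+\partial_j\Phi\,\PP_-,\ \PP_+\partial_j\Phi\,\PP_-).
\end{align}
The quantity $r_M^2$ is the mean square $q\bar q$ separation. It cannot vanish,
since $\tr\Phi^\dagger\Phi$ would then be constant and hence zero. Rescaling
$k=\mu x$ and using $\int_0^\infty x^6(1+x^2)^{-4}dx=5\pi/32$, dominated
convergence yields
\begin{equation}\label{univ}
\lim_{\mu\to0}\ \mu\sum_i|\langle Q_i|W|M\rangle|^2
=\frac{10\pi}9\,\sigma^2\chi_g\,r_M^2 .
\end{equation}

In the confining limit the total strength therefore diverges, and its coefficient
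depends on the meson only through its size. A vector and a scalar of equal size
have the same leading strength. We have not recomputed the particular $1^{--}$
elements of Ref.~\cite{WCG}, but their smallness cannot extend to the complete
basis. This agrees with the nonzero vector decay amplitudes obtained from the same
operator in Refs.~\cite{Eichten,Ackleh}.

\section{Mass shifts}

In this section and the next, $\mu=0$. Let $E_T$ be the infimum of $H_K+H_V$ over
normalized tetra-quark states, and take $E<E_T$. Choose a finite set of regular
tetra-quark states and diagonalize $H_\lambda$ in their span, obtaining states
$|Q_i\rangle$ with masses $E_i$. Eliminating their amplitudes from the eigenvalue
equation lowers the diagonal meson element by exactly
\begin{equation}\label{sum}
\sum_i\frac{|\langle Q_i|W|M\rangle|^2}{E_i-E}.
\end{equation}
This sum is the maximum, over that span, of the bracket in
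\begin{equation}\label{Sig}
\Sigma_M=\sup_Q\left[-2\,{\rm Re}\langle Q|W|M\rangle
-\langle Q|H_\lambda-E|Q\rangle\right],
\end{equation}
where $Q$ is not normalized. It grows as states are added. The complete mass
shift is its supremum $\Sigma_M$ over all regular $Q$.

Equations (\ref{HV})--(\ref{W}) contain the same positive kernel, so for
$\lambda>0$ we can complete a square:
\begin{multline}
2\,{\rm Re}\langle Q|W|M\rangle+\lambda\langle Q|H_A|Q\rangle\\
=\frac1\lambda\int[dk]\,U\,\|\rho_0M+\lambda\rho_-Q\|^2-\frac2\lambda V_M .
\label{square}
\end{multline}
Inserting this in Eq.~(\ref{Sig}) gives
\begin{align}
\Sigma_M={}&\frac2\lambda V_M-\inf_Q\mathcal R(Q),\label{exact}\\
\mathcal R(Q)={}&\langle Q|H_K+H_V-E|Q\rangle\nonumber\\
&+\frac1\lambda\int[dk]\,U\,\|\rho_0M+\lambda\rho_-Q\|^2 .\label{rem}
\end{align}
Both terms of $\mathcal R$ are non-negative. Hence
\begin{equation}\label{bound}
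0\le\Sigma_M\le\frac2\lambda V_M .
\end{equation}
The complete sum converges although the strength (\ref{S}) does not. The bound
includes all color representations, partial waves, Pauli exchanges and
interactions among the four particles. Its coefficient is independent of
$J^{PC}$, the gap angle, the number of flavors and $\Lambda$. Since
Eq.~(\ref{bound}) also holds for superpositions of mesons, the off-diagonal sums
converge as well.

To find lower bounds we construct a tetra-quark state that screens the color
density of the meson. Let $M$ consist of $u,d$ quarks and let the added pair be
strange. For an $s\bar s$ meson the roles are interchanged and the added pair is
$u\bar u+d\bar d$, which doubles $\Pi_\zeta$ below.

Choose a nonzero smooth radial function $0\le\zeta(q)\le1$ vanishing near the
cutoff, and define
\begin{equation}
\rho_\zeta^a(\bs k)=\tfrac1{\sqrt2}A_s^{a\dagger}[\bs k,\zeta F_{\bs k}],\qquad
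\Pi_\zeta(k)=(F_{\bs k},\zeta F_{\bs k}).
\end{equation}
For $0<\delta<1$, let $0\le w(x)\le1$ be smooth, equal to one on
$[\delta,1/\delta]$ and zero outside $[\delta/2,2/\delta]$. For a large length $L$ put
\begin{equation}
S_L=2\int[dk]\,\frac{w(Lk)}{\Pi_\zeta(k)}\,\rho_\zeta^a(-\bs k)\rho_0^a(\bs k).
\end{equation}
This operator conserves color, isospin and $J^{PC}$. Annihilating one or the other
pair gives
\begin{equation}\label{screen}
\rho_-^a(\bs k)S_L|M\rangle=w(Lk)\left[\rho_0^a(\bs k)|M\rangle+|Y^a_{\bs k}\rangle\right].
\end{equation}
The remainder $Y^a_{\bs k}$ is a constant multiple of
$a(\bs k)\Pi_\zeta^{-1}\rho_\zeta^a(\bs k)|\Omega\rangle$. It is a strange pair,
and so is orthogonal to the first term.

At small $k$ our assumption on $\xi$ implies
\begin{gather}
|F_{\bs k}|\le ck,\qquad|\nabla F_{\bs k}|\le c,\nonumber\\
\Pi_\zeta\ge ck^2,\qquad|\nabla\Pi_\zeta|\le ck ,
\end{gather}
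on the support of $\zeta$, where $\nabla$ acts on any momentum variable. Because
$\tr h(\bs q)\Phi(\bs q)=0$, we may subtract $2h(\bs q)$ inside the square bracket
of Eq.~(\ref{a}). The resulting second difference is $o(k)$ uniformly on the
support of $\Phi$. Therefore
\begin{equation}\label{Y}
\|Y_{\bs k}\|^2\le c\,|a(\bs k)|^2/k^2\to0\qquad(k\to0),
\end{equation}
at a rate that does not depend on the phase of $\Phi(\bs q)$.

The wave function of $S_LM$ is proportional to
\begin{equation}
G=\frac{w(Lk)}{\Pi_\zeta(k)}\ \zeta(q')F_{-\bs k}(\bs q')\otimes D_{\bs k}(\bs q).
\end{equation}
It is regular for large $L$, and its support has volume $O(L^{-3})$. Suppose that
$|D_{\bs k}|\le b$ and $|\nabla D_{\bs k}|\le bL$ there. Then $|G|\le cbL$ and
$|\nabla G|\le cbL^2$. The relative coordinates in $R$ are momentum gradients, so
\begin{equation}\label{norms}
\|S_LM\|^2\le cb^2/L,\qquad\|R\,S_LM\|^2\le cb^2L ,
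\end{equation}
with constants that depend on $\delta$ but not on $L$.

For a fixed meson, Eq.~(\ref{D}) allows $b=c/L$, and Eq.~(\ref{screen}) gives
\begin{equation}
\langle S_LM|W|M\rangle=\frac43\int[dk]\,U\,w(Lk)\,d(\bs k)\ge\frac cL .
\end{equation}
Thus $\Sigma_M>0$ for every meson.

The same states show that convergence is due to the annihilation term. Take
$L_j=2^jL_0$, $\psi_j=L_jS_{L_j}M$ and $Q=\sum_{j=1}^N\psi_j$. Then
$\langle Q|W|M\rangle\ge cN$, while for $i\le j$
\begin{equation}
|\langle\psi_i|1+R|\psi_j\rangle|\le\|(1+R)\psi_i\|\,\|\psi_j\|\le c\,2^{(i-j)/2}.
\end{equation}
By Eq.~(\ref{dist}), $\langle Q|H_K+H_V-E|Q\rangle\le cN$. Optimizing the
normalization of $Q$ in Eq.~(\ref{Sig}) at $\lambda=0$ gives $\Sigma_M\ge cN$ for
every $N$. Without $H_A$, the mass shift of every meson is infinite. Note that
the annihilation element quoted in Ref.~\cite{WCG} for compact states is only a
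few MeV.

\section{Effective string tension}

We now show that Eq.~(\ref{bound}) is saturated by large mesons. Starting from
any regular $\Phi$, define $M_L$ by
\begin{equation}
\Phi_L(\bs q)=e^{iLq}\,\Phi(\bs q).
\end{equation}
The radial phase preserves the norm and $J^{PC}$, and separates the quark from
the anti-quark by a distance close to $L$. From Eq.~(\ref{D}),
\begin{align}
d_L(\bs k)&\le c\,\min(1,L^2k^2),\label{dL}\\
\lim_{L\to\infty}d_L(\bs x/L)&=2\int[dq]\,\tr\Phi^\dagger\Phi\;(1-\cos\bs x\cdot\hat{\bs q}).
\end{align}
The $\alpha_s$ term contributes a bounded amount to Eq.~(\ref{VM}). Dominated
convergence and Eq.~(\ref{lin}) then give the usual linear energy,
\begin{equation}\label{VL}
V_{M_L}=\tfrac43\sigma L+o(L).
\end{equation}

Next insert $Q_L=-S_LM_L/\lambda$ in Eq.~(\ref{rem}). Equation (\ref{norms}) now
applies with $b$ independent of $L$. Hence $\|Q_L\|^2=O(1/L)$, and by
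Eq.~(\ref{dist}) the first term of $\mathcal R$ is at most
\begin{equation}
c\,\|Q_L\|\,\|(1+R)Q_L\|=O(1).
\end{equation}
By Eq.~(\ref{screen}) the second term equals
\begin{equation}
\frac1\lambda\int[dk]\,U\left[\tfrac43(1-w)^2d_L+w^2\|Y_{\bs k}\|^2\right].
\end{equation}
The $(1-w)^2$ part comes from $Lk<\delta$ and $Lk>1/\delta$. By Eq.~(\ref{dL}) it
is at most $c(\delta L+1)$, with $c$ independent of $\delta$. The $w^2$ part is
$o(L)$ by Eq.~(\ref{Y}), since $\int[dk]\,Uw^2=O(L)$. Letting $L\to\infty$ and
then $\delta\to0$ shows that $\inf\mathcal R=o(L)$. Equations (\ref{exact}) and
(\ref{VL}) therefore yield, for every $\lambda>0$,
\begin{equation}\label{tension}
\lim_{L\to\infty}\frac{\langle M_L|H_\lambda|M_L\rangle-\Sigma_{M_L}}L
=\frac43\left(1-\frac2\lambda\right)\sigma .
\end{equation}
This is the precise form of Eq.~(\ref{main}). It also shows that the coefficient
in Eq.~(\ref{bound}) cannot be reduced.

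For $0<\lambda<2$ and small enough $\delta$, the state $M_L+Q_L$ has norm tending
to one and energy tending to $-\infty$. Since $H_A\ge0$, the energy is also
unbounded at $\lambda=0$. For $\lambda\ge2$, Eq.~(\ref{square}) gives
$H_\lambda\ge H_K$. Thus, for every $q\bar q$ value of $J^{PC}$ and for isospin 0
or 1,
\begin{equation}\label{iff}
H_\lambda\ \hbox{is bounded from below}\iff\lambda\ge2 .
\end{equation}
In the model itself $\sigma_{\rm eff}=-\sigma$, and the lowest eigenvalue can be
made arbitrarily negative by enlarging the basis.

Keeping only color singlet-singlet states, as in Ref.~\cite{WCG}, does not avoid
this. Denote the light quarks by $n$. The color wave functions of the two
pairings are related by
\begin{equation}
|(n\bar s)_1(s\bar n)_1\rangle=\tfrac13|(n\bar n)_1(s\bar s)_1\rangle
+\tfrac{\sqrt8}3|(n\bar n)_8(s\bar s)_8\rangle .
\end{equation}
Replace the octet-octet factor of $Q_L$ by $3/\sqrt8$ times the left side. The
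added component is annihilated by $\rho_-^a$, so Eq.~(\ref{screen}) is unchanged.
The squared norms in Eq.~(\ref{norms}) grow only by $9/8$, and the same limit
follows.

A single oscillator illustrates the origin of the factor of two. Let $B^\dagger$
create a pair of energy $\omega_0$ in the field of a charge $e$, with Hamiltonian
\begin{equation}
\omega_0B^\dagger B+\tfrac12U[e+g(B+B^\dagger)]^2 .
\end{equation}
The $e$-dependent part of its ground state energy is
$\frac12Ue^2\omega_0/(\omega_0+2Ug^2)$, which is positive. If $B^2$ and
$B^{\dagger2}$ are dropped and $Ug^2B^\dagger B$ is weighted by $\lambda$, it becomes
\begin{equation}
\frac12Ue^2\left[1-\frac{2Ug^2}{\omega_0+\lambda Ug^2}\right].
\end{equation}
For a linear potential $Ug^2\propto U\Pi\sim1/k^2$, and the bracket tends to
$1-2/\lambda$. This is the familiar difference between the Tamm-Dancoff and
random phase responses \cite{RS}.

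The choice $\lambda=2$ reproduces the exact oscillator energy for all $\omega_0$.
In the field theory it gives a stable Hamiltonian with $\sigma_{\rm eff}=0$, as
expected from string breaking \cite{Bali}. We therefore propose $H_2$ for mixing
calculations. Its stability and vanishing tension are proved by
Eqs.~(\ref{tension}) and (\ref{iff}). That it approximates the untruncated
Hamiltonian is only suggested by the oscillator.

\section{Flavor mixing}

Since vector mesons do not decouple, their ideal mixing needs another
explanation. Let $M_n$ and $M_s$ be $(u\bar u+d\bar d)/\sqrt2$ and $s\bar s$ mesons
with the same $J^{PC}$. Take $\mu>0$, so that all operators are bounded, and any
$\lambda\ge0$. With $H_T$ the tetra-quark block of $H_\lambda$, define the moments
\begin{align}
m_j&=\langle M_s|W^\dagger H_T^{\,j}W|M_n\rangle=\sum_iE_i^{\,j}\,\gamma_i,\\
\gamma_i&=\langle M_s|W^\dagger|Q_i\rangle\langle Q_i|W|M_n\rangle .
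\end{align}
The sum now runs over the exact spectrum of $H_T$, continuum included. Flavor
mixing is governed by $\Sigma_{sn}=\sum_i\gamma_i/(E_i-E)$.

Split $H_\lambda$ into purely light terms, purely strange terms, and terms with
one light and one strange density. A term of the last kind will be called an
exchange. The projectors on the two Fock sectors are sums of products of light
and strange pair number projectors. A contribution to $m_j$ with $\nu$ exchanges
is therefore an integral containing the factor
\begin{equation}\label{fac}
\langle M_s|O_\nu\,\rho^{a_\nu}(\bs k_\nu)\cdots O_1\,\rho^{a_1}(\bs k_1)\,O_0|\Omega_s\rangle ,
\end{equation}
with $\sum_l\bs k_l=0$. Here $\Omega_s$ is the strange vacuum and each $\rho$ is a
strange $\rho_0$ or $\rho_\pm$. The $O_l$ are products of purely strange terms and
projectors. They commute with the translations, rotations, reflections, color
rotations and charge conjugation $C_s$ of the strange field alone. Writing
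$(T^a)^{\rm T}=\eta_aT^a$ with $\eta_a=\pm1$, we have (no sum)
\begin{equation}\label{C}
C_s\,\rho^aC_s^{-1}=-\eta_a\,\rho^a .
\end{equation}

We now adapt the arguments of Furry \cite{Furry} and of Landau and Yang
\cite{LY}, familiar from gluon counting in quarkonium \cite{AP}, to Coulomb lines.

For $\nu=0$ the factor (\ref{fac}) vanishes because every purely strange term
annihilates $\Omega_s$. For $\nu=1$ it vanishes by color conservation.

For $\nu=2$ it is proportional to $\delta^{a_1a_2}$, so Eq.~(\ref{C}) requires
$C=+1$. The two momenta lie on one axis, and rotations about it select the meson
component with zero spin projection. Reflection in a plane containing the axis
leaves the densities unchanged and multiplies that component by $P(-1)^J$. Hence
$P=(-1)^J$. A $q\bar q$ state of natural parity has $C=P$, so $J$ must be even.

For $\nu=3$ the momenta lie in a plane. Reflection in that plane leaves the
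densities unchanged and multiplies a $J=0$ state by $P$. The factor therefore
vanishes for a pseudo-scalar.

A contribution to $m_j$ has at most $j+2$ exchanges. We obtain the sum rules
\begin{align}
\sum_i\gamma_i&=0\quad\hbox{unless }J^{PC}=0^{++},2^{++},\dots,\label{sr0}\\
\sum_iE_i\,\gamma_i&=0\quad\hbox{for }J^{PC}=0^{-+}.\label{sr1}
\end{align}
They hold for arbitrary wave functions, quark masses, $\mu>0$ and $\Lambda$, and
are collected in Table 1. With $\nu_0$ taken from the table, they imply
\begin{equation}
\Sigma_{sn}=\sum_i\frac{\gamma_i}{E_i-E}
\left(\frac{\bar E-E_i}{\bar E-E}\right)^{\nu_0-2}
\end{equation}
for any $\bar E\ne E$. Indeed, for $\nu_0\ge3$ the added factor changes
$1/(E_i-E)$ by a polynomial in $E_i$ of degree $\nu_0-3$. In these channels only
the spread of the tetra-quark masses can mix the flavors.

\begin{table}
\caption{Lower bound $\nu_0$ on the number of exchanges needed for
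$n\bar n\leftrightarrow s\bar s$ mixing, and the moments that must vanish.}
\begin{center}
\begin{tabular}{lcc}
\hline\hline\noalign{\smallskip}
$J^{PC}$ & $\nu_0$ & vanishing moments\\
\hline\noalign{\smallskip}
$0^{++},2^{++},4^{++},\dots$ & 2 & --\\
$1^{--},1^{+-},1^{++},2^{-+},\dots$ & 3 & $m_0$\\
$0^{-+}$ & 4 & $m_0,\ m_1$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The single pseudo-scalar $n\bar ns\bar s$ state of Ref.~\cite{WCG} contributes
$157\times138$ MeV$^2$ to $m_0$. The omitted states must cancel this exactly, so
the $\eta/\eta'$ mixing found there comes from a basis that violates
Eq.~(\ref{sr0}).

For scalars the cancellation does fail. Equation (\ref{door}) gives
\begin{equation}
m_0=\frac{2\sqrt2}3\int[dk]\,U^2\,a_n(\bs k)\,a_s(\bs k)^* .
\end{equation}
A scalar with radial function $f(q)$ has
\begin{equation}
\Phi=\tfrac1{\sqrt2}f(q)\,\PP_+(\beta\cos\phi-\bs\alpha\cdot\hat{\bs q}\sin\phi).
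\end{equation}
The quark condensate is $\langle\bar qq\rangle=-6\int_{q\le\Lambda}[dq]\sin\phi$.
Integrating Eq.~(\ref{a}) over $\bs k$ then gives
\begin{equation}
\int[dk]\,a(\bs k)=-\frac{\sqrt2}6\,\langle\bar qq\rangle\int[dq]\,f\cos\phi .
\end{equation}
This is nonzero for a nodeless $f$. Hence $m_0>0$ for such a scalar in the flavor
symmetric limit $a_n=a_s$.

For $C=-1$ we can also identify the one interaction responsible for flavor mixing
at any energy. As in Ref.~\cite{WCG}, omit the $s\bar ss\bar s$ states, so that at
most one strange pair is present. Let $\Theta=-\eta_b$ on a strange octet pair
with color index $b$, and let $\Theta=1$ on a singlet pair and on $\Omega_s$. Then
$\Gamma=C_s\Theta$ is unitary and $\Gamma^2=1$. It acts as the identity on the
octet index, and so preserves overall color singlets.

The purely light terms commute with $\Gamma$. So do the purely strange terms,
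which conserve $C_s$ and strange color. In an exchange, the strange density
connects $\Omega_s$ or a singlet pair to an octet $b$ through $\delta^{ab}$. By
Eq.~(\ref{C}), $\Gamma$ multiplies these elements by $\eta_a^2=1$. Between octets
$b$ and $c$ the factor is $-\eta_a\eta_b\eta_c$. This equals $+1$ when
$f^{abc}\ne0$ and $-1$ when $d^{abc}\ne0$.

The only odd part of the strange density is therefore
$\frac12d^{abc}\Delta_s(\bs k)$, where
\begin{equation}
\Delta(\bs k)=\PP\left(e^{i\bs k\cdot\bs x_q}-e^{i\bs k\cdot\bs x_{\bar q}}\right).
\end{equation}
When it acts, the light pair is also an octet before and after the exchange.
Using $f^{abc}d^{abe}=0$ and $d^{abc}d^{abe}=\frac53\delta^{ce}$, the entire
$\Gamma$-odd part of the Hamiltonian is
\begin{equation}
H_d=\frac5{12}\,\PP_{88}\int[dk]\,U\,\Delta_n(-\bs k)\Delta_s(\bs k),
\end{equation}
where $\PP_{88}$ projects on $(n\bar n)_8(s\bar s)_8$. Since $\Delta(\bs0)=0$,
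this interaction begins at dipole-dipole order.

Define $H(\tau)=H_\lambda+(\tau-1)H_d$, so that $\Gamma H(\tau)\Gamma=H(-\tau)$.
The mesons satisfy $\Gamma M_n=M_n$ and $\Gamma M_s=CM_s$. Hence
\begin{equation}\label{odd}
\langle M_s|\frac1{H(\tau)-z}|M_n\rangle
=C\,\langle M_s|\frac1{H(-\tau)-z}|M_n\rangle .
\end{equation}
For $C=-1$ the flavor mixing amplitude is odd in $H_d$. Without this one term,
$\omega/\phi$ mixing is exactly ideal to all orders in pair creation, confinement,
annihilation and the quark mass difference. Both mesons still mix with
tetra-quarks, but with mutually orthogonal families of them. Because $H_d$
contains no small parameter, Eqs.~(\ref{sr0}) and (\ref{odd}) do not by themselves
fix the size of the mixing angle.

\section{Summary and conclusions}

We have extended the CG model treatment of $q\bar q$ and $q\bar qq\bar q$ mixing
from a few trial states in three channels to the complete basis for all meson
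quantum numbers. The derivations assume a fixed momentum cutoff and a regular gap
angle.

Every meson mixes with tetra-quarks, and the leading total strength depends on the
meson only through its size. The complete mass shift is finite because of the
annihilation term, and it never exceeds twice the potential energy.

For large mesons the bound is saturated and the string tension changes sign. The
truncated Hamiltonian then has no ground state, even in the singlet-singlet color
scheme. Masses obtained from a small basis are thus not variational approximations
to its lowest levels. They may still describe long-lived compact states, a
possibility we have not examined. Doubling the annihilation term is the smallest
rescaling that removes the instability.

Scalars and vectors differ in how the tetra-quark contributions to flavor mixing
add. For vectors they obey an exact sum rule and, in the Fock space of
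Ref.~\cite{WCG}, cancel at all energies apart from the effect of $H_d$. For
nodeless scalars in the flavor symmetric limit, the quark condensate prevents the
cancellation. A numerical study of $H_2$, in a basis that respects
Eqs.~(\ref{sr0}) and (\ref{sr1}), is the natural next step.

\end{document}
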